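# A short proof of the Hellinger bound for the multimodal Laplace approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egéa, Gu, Rudolf and Sprungk proved that a concentrating multimodal density is within Hellinger distance $O(n^{-1/2})$ of its Laplace mixture approximation. Under a Gaussian tail condition they gave an explicit bound for every $n$. We derive both results from one pointwise inequality, one Gaussian integral and the angle between two vectors in $L^2$. The hypotheses are unchanged, the constants are smaller, and the number of modes drops out of the bound. A separate example shows that the dimension factor $d^{3/2}$ cannot be improved.

## 1. The theorem

### Setting

For each $n\in\mathbb N$, let $I_n\in C^3(\mathbb R^d,[0,\infty))$ and let $\pi_n$ be the probability density proportional to $f=e^{-nI_n}$. Let $x_1,\dots,x_K$ be the local minima of $I_n$, with positive definite Hessians $H_k=\nabla^2I_n(x_k)$. Suppressing the dependence on $n$, put

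$$
w_k=f(x_k),\qquad s_k(x)=n\,(x-x_k)^\top H_k(x-x_k),\qquad g_k=w_ke^{-s_k/2},\qquad g=\sum_{k=1}^K g_k .
$$

The *Laplace mixture* is $\mathcal L_n=g/\int g$. The Hellinger distance is $d_H(p,p')=\|\sqrt p-\sqrt{p'}\|_{L^2}$.

Given $R>0$ and $q\ge0$, let $E_k=\{s_k\le Rn^{1-2q}\}$. The following conditions are Assumptions 1–3 of [1].

* **(H1)** For every $n$, the ellipsoids $E_k$ are pairwise disjoint, $H_k\succeq\rho^2\mathrm{Id}$, and $|D^3I_n(x)(v,v,v)|\le 6M|v|^3$ for $x\in E_k$ and $v\in\mathbb R^d$. Here $\rho,M>0$.
* **(H2)** There are $\varepsilon\in(0,1)$, $n^*$ and $G\ge0$ with $\int G^{1-\varepsilon}<\infty$ such that, for $n\ge n^*$, we have $f\le G$ everywhere, $I_n>\varepsilon$ outside $\bigcup_kE_k$, and $\sum_k w_k/\det H_k>\varepsilon$.
* **(H3)** For every $n$, we have $f\le\sum_kw_ke^{-\delta s_k}$ outside $\bigcup_kE_k$. Here $\delta>0$.

The small parameter is

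$$
\eta=\frac{M}{\rho^3\sqrt n}.
$$

### Known results

**Theorem (Egéa–Gu–Rudolf–Sprungk [1, Theorems 3.2 and 3.1]).**

(a) *Assume (H1) and (H3), with $q\in[\frac13,\frac12)$ and $R=\rho^2M^{-2/3}$. Put $a=\min\{1,2\delta\}$ and $S=Rn^{1-2q}$. Then, for every $n$,*

$$
d_H(\pi_n,\mathcal L_n)\le 13\,d^{3/2}\eta+2^{d/2+2}\bigl(K+1+a^{-d/2}\bigr)e^{-aS/8}. \tag{1}
$$

(b) *Assume (H1) and (H2), with $q=0$ and $R\le\rho^6/(16M^2)$. Then $d_H(\pi_n,\mathcal L_n)=O(n^{-1/2})$.*

The only previous proof I know is the one in [1, Appendix A]. In part (b) it gives a leading constant of order $2^{d/2}d^{3/2}M/\rho^3$.

For a single mode, the Hellinger rate $n^{-1/2}$ is due to Schillings, Sprungk and Wacker [2]. Helin and Kretschmann [3] gave explicit total variation bounds of order $d^{3/2}/\sqrt n$. Bounds of order $d/\sqrt n$, still for one mode, were obtained by Kasprzak, Giordano and Broderick [4] and by Katsevich [5]. For several modes, earlier work treats the weak limit (Hwang [6]) and the mixtures that are optimal in Kullback–Leibler divergence (Lu, Stuart and Weber [7]).

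### What is new

The main contribution is a short, self-contained proof, given in Sections 2 and 3. It yields the following stronger statement.

**Theorem 1.**

(a) *Under the hypotheses of (a) above, for every $n$,*

$$
d_H(\pi_n,\mathcal L_n)^2\le d(d+2)(d+4)\,\eta^2+2\,(2/a)^{d/2}e^{-aS/4}. \tag{2}
$$

(b) *Under the hypotheses of (b) above,*

$$
\limsup_{n\to\infty}\sqrt n\;d_H(\pi_n,\mathcal L_n)\le\sqrt{d(d+2)(d+4)}\;\frac{M}{\rho^3}.
$$

Since $d(d+2)(d+4)\le15d^3$, inequality (2) gives

$$
d_H(\pi_n,\mathcal L_n)\le\sqrt{15}\,d^{3/2}\eta+\sqrt2\,(2/a)^{d/4}e^{-aS/8}.
$$

This implies (1), because $\sqrt{15}<13$ and $\sqrt2\,(2/a)^{d/4}\le2^{d/2+2}a^{-d/2}$. The new bound does not involve $K$. In part (b), the leading constant is now polynomial in $d$.

## 2. The basic estimate

In this lemma, $s_k$, $g_k$ and $g$ are as above, while $\eta$, $S$, $a$ and $f$ are arbitrary subject to the stated conditions. The function $h$ is needed only for part (b).

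**Lemma 2.** *Let $\eta,S>0$ with $\eta S^{3/2}\le1$, and let $0<a\le1$. Suppose that the sets $V_k=\{s_k\le S\}$ are pairwise disjoint. Let $f,h\ge0$ be integrable functions such that*

$$
|\log(f/g_k)|\le\eta\,s_k^{3/2}\quad\text{on each }V_k, \tag{3}
$$

$$
f\le h+\sum_kw_ke^{-as_k/2}\quad\text{outside }\bigcup_kV_k. \tag{4}
$$

*Then*

$$
d_H\Bigl(\frac f{\int f},\frac g{\int g}\Bigr)^2\le d(d+2)(d+4)\,\eta^2+2\,(2/a)^{d/2}e^{-aS/4}+2\,\frac{\int h}{\int g}.
$$

**Proof.** *Step 1: a pointwise inequality.* Put $t_k=w_ke^{-a(S+s_k)/4}$. Outside $V_k$ we have $s_k>S$, and hence $g_k\le w_ke^{-as_k/2}\le t_k$. We claim that, on all of $\mathbb R^d$,

$$
(\sqrt f-\sqrt g)^2\le h+\sum_k\Bigl(\tfrac12\eta^2s_k^3\,g_k+t_k\Bigr). \tag{5}
$$

Outside $\bigcup_kV_k$, the left side is at most $\max\{f,g\}\le h+\sum_kt_k$, by (4).

On $V_k$, write $f=g_ke^r$, where $|r|\le\eta s_k^{3/2}\le1$ by (3). Since $g\ge g_k$,

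$$
(\sqrt f-\sqrt g)^2\le f-2\sqrt{fg_k}+g=(e^{r/2}-1)^2g_k+\sum_{j\ne k}g_j .
$$

By convexity, $|e^{r/2}-1|\le(\sqrt e-1)|r|\le|r|/\sqrt2$. By disjointness, $g_j\le t_j$ for $j\ne k$. This proves (5).

*Step 2: integration.* Dilation about $x_k$ gives

$$
\int e^{\lambda s_k}g_k=(1-2\lambda)^{-d/2}\int g_k\qquad(\lambda<\tfrac12).
$$

Differentiating three times at $\lambda=0$, and separately taking $\lambda=\frac12-\frac a4$, we get

$$
\int s_k^3\,g_k=d(d+2)(d+4)\int g_k,\qquad \int t_k=(2/a)^{d/2}e^{-aS/4}\int g_k .
$$

The factors do not depend on $k$, so (5) integrates to

$$
\|\sqrt f-\sqrt g\|_{L^2}^2\le\int h+\Bigl(\tfrac12d(d+2)(d+4)\,\eta^2+(2/a)^{d/2}e^{-aS/4}\Bigr)\int g. \tag{6}
$$

*Step 3: normalisation.* Let $\theta\in[0,\pi/2]$ be the angle between the nonnegative functions $\sqrt f$ and $\sqrt g$ in $L^2$. The distance from $\sqrt g$ to the line spanned by $\sqrt f$ is $\|\sqrt g\|_{L^2}\sin\theta$. Therefore

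$$
d_H\Bigl(\frac f{\int f},\frac g{\int g}\Bigr)^2=2-2\cos\theta\le2\sin^2\theta\le\frac{2\,\|\sqrt f-\sqrt g\|_{L^2}^2}{\int g}.
$$

Now insert (6). ∎

## 3. Proof of Theorem 1

The set $E_k$ is convex and $\nabla I_n(x_k)=0$. Taylor's theorem and (H1) therefore give

$$
|\log(f/g_k)|\le nM|x-x_k|^3\le nM\Bigl(\frac{s_k}{n\rho^2}\Bigr)^{3/2}=\eta\,s_k^{3/2}\quad\text{on }E_k. \tag{7}
$$

**Part (a).** With $S=Rn^{1-2q}$ we have $V_k=E_k$ and $\eta S^{3/2}=n^{1-3q}\le1$. Condition (3) is (7). Condition (4), with $h=0$ and $a=\min\{1,2\delta\}$, follows from (H3). Lemma 2 gives (2). ∎

**Part (b).** Take

$$
S=\eta^{-2/3}=\rho^2M^{-2/3}n^{1/3},\qquad a=\tfrac12,\qquad h=e^{-n\varepsilon^2}G^{1-\varepsilon}.
$$

Let $n\ge n^*$ be large enough that $S\le Rn$. Then $V_k\subseteq E_k$, so the $V_k$ are disjoint and (3) holds.

We check (4) in two cases.

* On $E_k$ we have $\eta\sqrt{s_k}\le M\sqrt R/\rho^3\le\frac14$, so (7) gives $f\le w_ke^{-s_k/4}$.
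* Outside $\bigcup_kE_k$, condition (H2) gives $f=f^{\varepsilon}f^{1-\varepsilon}\le h$.

Finally, $(\det H_k)^{-1/2}\ge\rho^d/\det H_k$, so (H2) gives

$$
\int g=(2\pi/n)^{d/2}\sum_kw_k(\det H_k)^{-1/2}\ge\varepsilon\,(2\pi\rho^2/n)^{d/2}.
$$

Lemma 2 now yields

$$
d_H(\pi_n,\mathcal L_n)^2\le d(d+2)(d+4)\,\eta^2+2^{d+1}e^{-S/8}+\frac2\varepsilon\Bigl(\frac n{2\pi\rho^2}\Bigr)^{d/2}e^{-n\varepsilon^2}\int G^{1-\varepsilon}.
$$

The last two terms are $o(1/n)$. ∎

## 4. Comparison with the earlier proof

Both proofs use Taylor's theorem near the modes and the tail hypothesis away from them. The proof above removes four parts of the argument in [1].

1. **The comparison of normalising constants.** Following [2], the proof in [1] bounds $\int|f^{1/p}-g^{1/p}|^p$ for both $p=1$ and $p=2$. The case $p=1$ is used to compare $\int f$ with $\int g$. An angle is unchanged by rescaling, so Step 3 makes that comparison and the whole case $p=1$ unnecessary.

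2. **The integrals over pairs of modes.** In [1], each Gaussian $g_j$ is integrated over each of the other ellipsoids, which produces a factor $K(K-1)$. In (5), the single function $t_j$ covers $g_j$ on all the other ellipsoids and on the tail region. It also covers the $j$th term of the tail bound for $f$. It is integrated once, so $K$ disappears.

3. **The two preparatory lemmas.** The Gamma function estimates of [1, Lemma A.1] and the Gaussian tail bound of [1, Lemma A.2] are replaced by the dilation identity in Step 2.

4. **The two separate computations.** The main lemma of [1] (Lemma A.3) estimates the local and tail integrals once for (a) and again for (b). Here the two parts are two choices of $(S,a,h)$.

Several ingredients have precedents. Helin and Kretschmann [3] integrate a radial majorant of the unnormalised error, for one mode and in total variation. The principle of Step 3 is known: Cui and Dolgov [8] control the Hellinger distance by the $L^2$ error of unnormalised square roots, and Campbell and Li [9] use the spherical geometry of this distance. The factorisation $f=f^\varepsilon f^{1-\varepsilon}$ underlies the dominated convergence argument in [1]. The step specific to mixtures is the global inequality (5).

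## 5. The factor $d^{3/2}$ is necessary

This section is not needed for Theorem 1. In view of the one-mode bounds of order $d/\sqrt n$ in [4, 5], one might expect a more elaborate argument to lower the power of $d$. Under the present hypotheses this is impossible, already for two modes, because the mixture weights can be wrong by order $d^{3/2}/\sqrt n$.

**Proposition 3.** *For every $d\ge2$ there is a sequence $(I_n)$ satisfying the hypotheses of (a), with $K=2$, $\rho=M=R=1$, $\delta=\frac18$ and any $q\in[\frac13,\frac12)$, such that*

$$
\liminf_{n\to\infty}\sqrt n\;d_H(\pi_n,\mathcal L_n)\ge\tfrac14\bigl(d^{3/2}-\tfrac32d+\tfrac12\bigr).
$$

Thus the leading constant $\sqrt{d(d+2)(d+4)}$ given by (2) is optimal up to a factor that tends to $4$ as $d\to\infty$.

**Proof.** Write $x=(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Choose a smooth even function $W$ with $W(t)=\frac12(|t|-2)^2$ for $|t|\ge1$ and $W'<0$ on $(0,1]$. Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ for $t\le-1$ and $1$ for $t\ge1$. The function

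$$
\varphi(s)=(1+s)^{3/2}-1-\tfrac32s
$$

is increasing and convex on $[0,\infty)$, with $\varphi(0)=\varphi'(0)=0$. Put

$$
I_n(t,y)=W(t)+\tfrac12|y|^2+n^{-3/2}\chi(t)\,\varphi(n|y|^2).
$$

*The hypotheses hold.* The function $I_n$ is strictly increasing in $|y|$, and $I_n(t,0)=W(t)$. Its only local minima are therefore $(\pm2,0)$, each with value $0$ and Hessian $\mathrm{Id}$. The sets $E_k$ are disjoint balls contained in $\{|t|\ge1\}$.

On one ball, $I_n$ is quadratic. On the other, it is a quadratic plus $(n^{-1}+|y|^2)^{3/2}$. Along a unit-speed line in $\mathbb R^{d-1}$, this last function has the form $(b^2+\tau^2)^{3/2}$ with $b>0$. Its third derivative is $9u-3u^3\in[-6,6]$, where $u=\tau/\sqrt{b^2+\tau^2}$. So (H1) holds with $\rho=M=1$.

Since $W\ge\frac12$ on $[-1,1]$, we have $I_n(x)\ge\frac18\min_k|x-x_k|^2$ everywhere. This gives (H3).

*The weights differ.* Let $Y$ be a standard Gaussian vector in $\mathbb R^{d-1}$, and put

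$$
m_n=\mathbb E\exp\bigl(-\varphi(|Y|^2)/\sqrt n\bigr)\le1.
$$

The substitution $y=Y/\sqrt n$ gives $\pi_n(t\ge1)=m_n\,\pi_n(t\le-1)$. Also $\pi_n(|t|<1)=O(\sqrt n\,e^{-n/2})$, and $\mathcal L_n(t<0)=\frac12$ by symmetry. The Hellinger distance dominates the total variation distance, so

$$
d_H(\pi_n,\mathcal L_n)\ge\pi_n(t<0)-\frac12=\frac{1-m_n}{2(1+m_n)}+o(n^{-1/2})\ge\frac{1-m_n}4+o(n^{-1/2}).
$$

By dominated convergence and Jensen's inequality,

$$
\sqrt n\,(1-m_n)\longrightarrow\mathbb E\,\varphi(|Y|^2)\ge\varphi(d-1)=d^{3/2}-\tfrac32d+\tfrac12 .
$$

This proves the proposition. ∎

The example uses the freedom, allowed in [1], for $I_n$ to depend on $n$ with no uniform bound on its fourth derivatives. It does not exclude a better power of $d$ under stronger smoothness assumptions.
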